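# S-wave ππ scattering lengths from six partial waves. The analysis without a high-energy model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Determinations of the S-wave ππ scattering lengths from the Roy equations take the high-energy amplitude from a model, and the resulting error can only be estimated. We remove this input. Both lengths are expressed through the S-, P-, D- and F-waves below a cutoff, and everything else is bounded by crossing symmetry and unitarity. The bound depends on a single integral over the D-waves. For a cutoff of 1.42 GeV and D-waves of the usual size, the error is proved to be below $0.00037\,m_\pi^{-1}$ for $a^0_0$ and $0.00045\,m_\pi^{-1}$ for $a^2_0$, whatever the amplitude does at higher energies and angular momenta. We also prove that the ratio $\delta^0_0(s)/\delta^2_0(s)$ cannot equal a constant $\eta\le-2$ on any interval of the elastic region. No new fit to data is made.

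## 1 Introduction

The scattering lengths $a^0_0$ and $a^2_0$ test how chiral symmetry is broken in QCD. Chiral Perturbation Theory (ChPT), matched to the Roy equations, predicts $a^0_0=0.220\pm0.005$ and $a^2_0=-0.0444\pm0.0010$ [1]. Here and below $m_\pi=1$. A test of this prediction should assume as little as possible.

With this aim Maĭorov and Patarakin [2] inserted the measured S- and P-wave phase shifts into the Roy equations [3]. They found $a^0_0=0.212\pm0.015$ and $a^2_0=-0.043\pm0.010$. High energies and higher waves entered through driving terms taken from [4]. The assumed uncertainty of these terms was the largest error: in the isoscalar channel it raised the errors from 0.009 and 0.005 to 0.015 and 0.011. Smaller errors were reached in [2] only by supposing that $\delta^0_0/\delta^2_0$ is constant.

Later determinations [5–7] use better data, but they still need a Regge model in the dispersion integrals. That model has been disputed and revised [8, 9]. Comparing two models shows how sensitive a result is, but does not bound its error.

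In the present work the model is replaced by an inequality. We show that six partial waves on a finite energy interval confine both lengths to explicit narrow intervals. To our knowledge this is the first such result for the Roy equations.

Three earlier ideas are used. Crossing sum rules for physical absorptive parts are due to Wanders and Roskies [10]. High-energy contributions were absorbed in a crossing-symmetric polynomial in [11]. Crossing sum rules were combined with the upper unitarity bound in [12], to bound the couplings of effective field theories.

## 2 Roy equations

We write $T^I(s,t)=\sum_l(2l+1)f^I_l(s)P_l(z)$, where $l$ has the parity of $I$. The lowest angular momenta are $l_I=0,1,0$ for $I=0,1,2$. The squared energy in a dispersion integral is $x$, and

$$w=s-4,\quad t=-\tfrac w2(1-z),\quad u=-\tfrac w2(1+z),\quad y=x-4,\quad \zeta=1+\frac{2t}{y}.$$

For a wave of isospin $K$ we put $J^2=l(l+1)$ and $j=J^2-2l_K$.

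The assumptions are the usual ones.

- Isospin and crossing symmetry are exact, and there are no bound states. Twice-subtracted dispersion relations hold at fixed $t$ for $-28<t<4$, with convergent partial-wave series for the absorptive parts [3, 13].
- Unitarity holds, so that $0\le \mathrm{Im}f^K_l(x)\le\sqrt{x/y}$.
- The threshold behaviour is normal: $\mathrm{Im}f^K_l\le \mathrm{const}\cdot y^{1/2}(y/y_*)^{2l}$ for small $y$. These constants do not enter the result.

Roy's representation [3, 14] can be written as

$$T^I=T^I_{\rm lin}+\frac1\pi\sum_{K,l}(2l+1)\int_4^\infty H^{IK}_l\,\mathrm{Im}f^K_l(x)\,dx, \tag{1}$$

where $T_{\rm lin}$ is linear and crossing symmetric. The kernels are

$$H^{IK}_{l_K}=\frac1{xy}\left\{\delta^{IK}\frac{W_K(s,t-u)}{x-s}+C^{IK}\left[\frac{W_K(u,t-s)}{x-u}+(-1)^I\frac{W_K(t,u-s)}{x-t}\right]\right\}, \tag{2}$$

$$H^{IK}_l-H^{IK}_{l_K}=-\,su\,\frac{P_l(\zeta)-P_{l_K}(\zeta)}{x(y+t)}\left[\frac{\delta^{IK}}{x-s}+\frac{C^{IK}}{x-u}\right], \tag{3}$$

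with

$$W_{0,2}(\sigma,\sigma')=\sigma(\sigma-4),\qquad W_1(\sigma,\sigma')=\sigma\sigma',\qquad C=\begin{pmatrix}1/3&-1&5/3\\-1/3&1/2&5/6\\1/3&1/2&1/6\end{pmatrix}.$$

The S- and P-wave kernel (2) is crossing symmetric by itself.

Applying $\int_0^1dz\,z^{l_I}$ to (1) gives the Roy equations for $f^0_0$, $f^1_1$ and $f^2_0$. With $L=2a^0_0-5a^2_0$, their subtraction terms are

$$\lambda^0=a^0_0+\frac{Lw}{12},\qquad \lambda^1=\frac{Lw}{72},\qquad \lambda^2=a^2_0-\frac{Lw}{24}. \tag{4}$$

Our input consists of the six waves with $l\le3$ below a cutoff $s_c\ge12$. As in [2], we move the known integrals to the left-hand side and define

$$\hat\lambda^I(s)=\mathrm{Re}f^I_{l_I}(s)-\frac1\pi\sum_{K,\;l\le3}(2l+1)\;\mathrm{P}\!\!\int_4^{s_c}dx\;\mathrm{Im}f^K_l(x)\int_0^1z^{l_I}H^{IK}_l\,dz. \tag{5}$$

Then $\hat\lambda^I=\lambda^I+\varphi^I$. The unknown term $\varphi^I$ contains the waves $l\le3$ above $s_c$ and the waves $l\ge4$ at all energies. It is dealt with in four steps.

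**First step: cancellation of the leading part of $\varphi^I$.** The crossing-symmetric quadratic polynomials that vanish at threshold form a two-dimensional space. In terms of $(T^0-T^2)/3$, a basis is given by $s(s-4)$ and $s(s-4)+t(t-4)+u(u-4)$. Their projections on the three waves are

$$\frac w3\,(11s+4,\;-s,\;2s+4)\qquad\text{and}\qquad\frac{w(5s+4)}3\,(5,\;0,\;2). \tag{6}$$

Both are annihilated by the combinations

$$\begin{aligned}F_1[\lambda]&=4\lambda^0(8)+21\lambda^1(8)-10\lambda^2(8),\\ F_2[\lambda]&=176\lambda^0(5)-29\lambda^0(8)-9\lambda^1(8).\end{aligned} \tag{7}$$

On the subtraction terms (4) these give

$$F_1[\lambda]=\tfrac{37}6L,\qquad F_2[\lambda]=147a^0_0+\tfrac92L. \tag{8}$$

The points $s=5$ and $s=8$ correspond to dipion masses of 312 and 395 MeV. The argument below applies to any finite combination $F[\lambda]=\sum_s\sum_Ie_I(s)\lambda^I(s)$, with $4<s\le8$, that annihilates (6).

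**Second step: the D-waves bound all higher waves.** Put

$$R^K(x,t)=\sum_l(2l+1)\,\mathrm{Im}f^K_l(x)\,[P_l(\zeta)-P_{l_K}(\zeta)],$$

and let $\dot R=\partial_tR|_{t=0}$. Each $R^K$ is a power series in $t$ with non-negative coefficients and no constant term.

Crossing symmetry gives $b\cdot T(s,t)=p\cdot T(t,s)$ for the isospin vectors

$$b=(1,1,3),\qquad p=(\tfrac53,0,\tfrac43).$$

They satisfy $bC=b$ and $pC=q\equiv(1,-1,3)$. Since $T_{\rm lin}$ and (2) are crossing symmetric, the part of (1) generated by (3) obeys this relation separately. Dividing by $-su$ and letting $s\to0$, we obtain for $0<t<4$

$$\int_4^\infty\frac{x+y+t}{x^2(y+t)^2}\;b\cdot R(x,t)\,dx=t\int_4^\infty\left[\frac{p}{x-t}+\frac{q}{y+t}\right]\cdot\frac{\dot R(x)}{xy}\,dx. \tag{9}$$

Now divide (9) by $t$, and subtract the limit $t\to0$ from the limit $t\to4$. All these limits may be taken under the integrals, because $R(x,t)/t$ is monotone in $t$ and the threshold behaviour controls $y\to0$. The result is

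$$\int_4^\infty\left\{\frac{b\cdot R(x,4)}{x^3}-\frac{2\,[(x+y)b+4(p-q)]\cdot\dot R(x)}{x^2y^2}\right\}dx=0.$$

Let $\epsilon=4/y$, and expand

$$P_l(1+2\epsilon)=\sum_kc_k\epsilon^k,\qquad c_k=\frac{(l+k)!}{(l-k)!\,k!^2}.$$

The sum rule becomes $\sum(2l+1)\int n^K_l\,\mathrm{Im}f^K_l\,dx=0$, where

$$16x^3n^K_l=m^K_l\,\epsilon^2(1+\epsilon)+b_K(c_3-c_2+j)\,\epsilon^3+b_K\sum_{k\ge4}c_k\epsilon^k, \tag{10}$$

$$m^0_l=\frac{J^2(3J^2-28)}{12},\qquad m^1_l=\frac{(J^2-2)(J^2-8)}4,\qquad m^2_l=\frac{J^2(9J^2-62)}{12}.$$

The quantity $36(c_3-c_2+j)$ equals $J^2(J^2-6)(J^2-11)$ for even $l$, and $(J^2-2)(J^2-3)(J^2-12)$ for odd $l$. It vanishes for $l\le3$ and is positive for $l\ge4$. The only negative weights are therefore those of the D-waves, with $m^0_2=-5$ and $m^2_2=-4$. Hence

$$\sum_{K,\;l\ge3}(2l+1)\int_4^\infty n^K_l\,\mathrm{Im}f^K_l\,dx=B\equiv5\int_4^\infty\frac{5\,\mathrm{Im}f^0_2+4\,\mathrm{Im}f^2_2}{x^2y^3}\,dx, \tag{11}$$

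and on the left $n^K_l\ge m^K_l/(x^2y^3)>0$.

Let $B_<$ be the part of $B$ from $x<s_c$, which is fixed by the input. Unitarity gives $\mathrm{Im}f/(x^2y^3)\le y^{-5}$, so

$$B\le B_<+\frac{45}{4(s_c-4)^4}. \tag{12}$$

**Third step: estimates of the kernels.** Let $F^K_l(x)$ be the value of $F$ on the projected kernel $H^{IK}_l$. At each energy $s$ occurring in $F$ define

$$d_K(z)=e_Kz^{l_K},\qquad h_K(z)=\sum_Ie_Iz^{l_I}C^{IK}.$$

For $x\ge12$, insert in (2) the identity

$$\frac1{x-\sigma}=\frac1{x-8}+\frac{\sigma-8}{(x-8)(x-\sigma)}.$$

The first term produces a combination of the polynomials (6), which $F$ annihilates. The substitution $z\to-z$ joins the $t$ and $u$ terms. With $\kappa=1/[xy(x-8)^2]$ we get

$$\begin{aligned}\frac{F^K_l}{\kappa}=\sum_s\Big\{&\frac{e_K\,sw(s-8)}{2l_K+1}\,\theta_s+\int_{-1}^1h_K\,W_K(u,t-s)\,(u-8)\,\theta_u\,dz\\&-\int_0^1stu\,\Delta_l\,\frac{x-8}{y+t}\,(d_K\theta_s+h_K\theta_u)\,dz\Big\},\end{aligned} \tag{13}$$

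where

$$\theta_\sigma=\frac{x-8}{x-\sigma},\qquad \Delta_l=\frac{y}{|t|}\,[P_{l_K}(\zeta)-P_l(\zeta)].$$

The factors $\theta_s$, $\theta_u$ and $(x-8)/(y+t)$ lie in $(0,1]$. Set them and $\Delta_l$ equal to 1, and split every term and integrand according to its sign, treating $d_K$ and $h_K$ separately. Call the total positive and negative parts of the first line $\alpha^+_K$ and $\alpha^-_K$, and those of the second line $\beta^+_K$ and $\beta^-_K$. These non-negative numbers are integrals of polynomials. They are listed in Appendix A.

For $l\le3$ one has exactly $\Delta_l=j\,\zeta^{l_K}(y+t)/y$. Since $t\ge-2$ and $u\ge-4$, each term of (13) is multiplied, for $x\ge s_c$, by a factor between

$$\vartheta=\frac{(s_c-8)^3}{(s_c-4)^2(s_c+4)}$$

and 1. With $A^\pm=\alpha^\pm_K+j\beta^\pm_K$ it follows that

$$\pm F^K_l\le\kappa\,(A^\pm-\vartheta A^\mp)\qquad(l\le3,\;x\ge s_c). \tag{14}$$

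For higher waves we use $0\le1-P_l(\zeta)\le J^2(1-\zeta)/2$, valid for $|\zeta|\le1$. It gives $-2l_K\le\Delta_l\le J^2-2l_K$, and therefore

$$|F^K_l|\le\kappa\,g^K_l,\qquad g^K_l=\max_\pm\alpha^\pm_K+J^2\max_\pm\beta^\pm_K\qquad(l\ge4,\;x\ge12). \tag{15}$$

For $x\le12$ the kernels have apparent poles, and near threshold they grow exponentially with $l$. Appendix B shows that the weight (10) still dominates them:

$$|F^K_l|\le\gamma_K\,n^K_l,\qquad\gamma_K=r_K\sum_ss\,\big(87|e_K|+38\bar h_K\big)\qquad(l\ge4,\;x\le12). \tag{16}$$

Here $\bar h_K=\max_{|z|\le1}|h_K|$, and $r_K=1,\frac58,\frac13$ for $K=0,1,2$.

**Fourth step: summation over the unknown waves.** Unitarity gives $\kappa\,\mathrm{Im}f\le(x-8)^{-4}$. By (14), the waves $l\le3$ contribute to $\pi|F[\varphi]|$ at most

$$\frac{G}{3(s_c-8)^3},\qquad G=\max_\pm\sum_{K,\;l\le3}(2l+1)\max(0,\,A^\pm-\vartheta A^\mp). \tag{17}$$

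For $l\ge4$ choose $\mu\ge\max_K\gamma_K$ so large that $Y=\mu m/g-40>0$, where the indices $K,l$ are omitted. By (16), $|F^K_l|\le\mu n$ for $x\le12$. For $x\ge12$ we have $\kappa\le(y+40)/(x^2y^3)$, which is equivalent to $(y-8)(7y-20)\ge0$. So (15) and unitarity give, for all $x$,

$$(|F^K_l|-\mu n)\,\mathrm{Im}f\le g\,\max(0,\,y-Y)\,y^{-5}.$$

The right side has integral $g/(12Y^3)$. By (11), the waves $l\ge4$ contribute at most

$$\mu B+\sum_{K,\;l\ge4}(2l+1)\frac{g}{12Y^3}\;\le\;\mu B+\sum_K\left[(l+1)^2\frac{g}{12Y^3}\right]_{l=4+l_K}. \tag{18}$$

The last step holds because $g/J^2$ decreases and $Y/J^2$ increases with $l$, while $\sum_{l\ge l'}(2l+1)/J^4=1/l'^2$.

We take $\mu=13000$ for $F_1$ and $\mu=112000$ for $F_2$. With the constants of Appendix A, $|F_i[\varphi]|\le E_i$, where

$$\begin{aligned}\pi E_1&=\frac{G_1}{3(s_c-8)^3}+13000\,B+0.0046,\\ \pi E_2&=\frac{G_2}{3(s_c-8)^3}+112000\,B+0.0040.\end{aligned} \tag{19}$$

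Solving (8) gives the final result.

**Theorem 1.** *Let $\hat F_i=F_i[\hat\lambda]$ be computed from the six input waves by (5) and (7). Every amplitude satisfying the assumptions above obeys*

$$\left|a^0_0-\frac{37\hat F_2-27\hat F_1}{5439}\right|\le\frac{37E_2+27E_1}{5439}, \tag{20}$$

$$\left|a^2_0-\frac{74\hat F_2-936\hat F_1}{27195}\right|\le\frac{74E_2+936E_1}{27195}, \tag{21}$$

*and $|L-6\hat F_1/37|\le6E_1/37$. In particular, the errors do not exceed the following values.*

| $s_c$ | condition on the input | $B\le$ | error of $a^0_0$ | error of $a^2_0$ | error of $L$ |
|---|---|---|---|---|---|
| 51 (1.00 GeV) | $B_<\le6.9\times10^{-7}$ | $3\times10^{-6}$ | 0.0020 | 0.0027 | 0.0092 |
| 103 (1.42 GeV) | $B_<\le8.8\times10^{-7}$ | $1\times10^{-6}$ | 0.00037 | 0.00045 | 0.0016 |

## 3 Correlation between $\delta^0_0(s)$ and $\delta^2_0(s)$

In [2] the ratio of the S-wave phase shifts was fitted by a constant, $\eta=-4.66\pm0.05$, for $10\le s\le42$. It was then assumed to stay constant down to threshold. The constraint $a^0_0=\eta a^2_0$ reduced the errors to 0.005 and 0.0010. We show that this proportionality cannot be exact. Unitarity is now used in its elastic form for $4\le s\le16$.

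Suppose that $\delta^0_0=\eta\,\delta^2_0$ on an interval inside $(4,16)$, with $\eta\le-2$. The functions $S_I=1+2i\sqrt{1-4/s}\,f^I_0$ have modulus 1 there, so they continue analytically across the interval by reflection. The identity

$$S_0'S_2=\eta\,S_2'S_0$$

then extends through the upper half-plane to $0<s<4$, where

$$S_I=1-2\sqrt{4/s-1}\;f^I_0(s). \tag{22}$$

If $S_0$ and $S_2$ vanish at a point to orders $k_0,k_2\ge0$, the identity requires $k_0=\eta k_2$. As $\eta<0$, neither function has a zero. Both tend to 1 at $s=4$, so $S_0=S_2^{\,\eta}$ on $(0,4)$. Expanding at $s=4$ gives $a^0_0=\eta a^2_0$.

At the other end, $f^I_0(s)=f^I_0(0)+O(s)$. Indeed, the absorptive parts in (1) are $O(y^{1/2})$ at threshold. The derivative in $s$ at fixed $z$ is therefore $O((4-u)^{-1/2})$, which is integrable in $z$ uniformly as $s\to0$.

By (22), $S_I$ tends to infinity as $s\to0$ if $f^I_0(0)\ne0$, and to 1 otherwise. If one $S_I$ tended to infinity, the relation $S_0=S_2^{\,\eta}$ would force the other to zero, which is impossible. Thus

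$$f^I_0(0)=\frac14\int_0^4T^I(0,t)\,dt=0,\qquad I=0,2. \tag{23}$$

Crossing gives

$$(T^0+2T^2)(0,t)=(T^0+2T^2)(t,0),\qquad 2(T^0-T^2)(0,t)=3(T^1+T^2)(t,0).$$

For $v=(1,0,2)$ and $v=(0,1,1)$ the forward dispersion relation reads

$$v\cdot T(t,0)=v\cdot T(4,0)-\frac{t(4-t)}\pi\int_4^\infty\left[\frac1{x-t}+\frac1{y+t}\right]\frac{v\cdot\mathrm{Im}T(x,0)}{xy}\,dx.$$

Average it over $0<t<4$ and use (23). This gives $a^2_0\ge0$ and $a^0_0+2a^2_0\ge0$. The second inequality is strict unless the absorptive parts with $I=0,2$ vanish. But $a^0_0+2a^2_0=(\eta+2)a^2_0\le0$, so they do vanish. By elastic unitarity and analyticity, so do the S-waves. We have proved the following.

**Theorem 2.** *If $\delta^0_0=\eta\,\delta^2_0$ with $\eta\le-2$ on an interval of the elastic region, then both S-waves vanish identically.*

The ratio may still vary slowly, and the theorem does not say how large the variation is. But a constant fitted at $s\ge10$ gives $a^0_0/a^2_0$ only up to an extrapolation error, which the quoted $\pm0.05$ does not include. Theorem 1 needs no such extrapolation.

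## 4 Discussion and Summary

We first compare with determinations that do not impose the ChPT relation between the lengths.

| Analysis | $a^0_0$ | $a^2_0$ |
|---|---|---|
| Maĭorov and Patarakin [2] | $0.212\pm0.015$ | $-0.043\pm0.010$ |
| NA48/2, $K_{e4}$ and cusp [5] | $0.2210(47)(40)$ | $-0.0429(44)(28)$ |
| García-Martín et al. [6] | $0.220\pm0.008$ | $-0.042\pm0.004$ |
| Smith et al. [7] | $0.222\pm0.014$ | $-0.041^{+0.005}_{-0.006}$ |

Regge formulae are used above 1.42 GeV in [6] and above 1.5 GeV in [7]. In [5] they enter through the Roy solutions fitted to the $K_{e4}$ phases. The bootstrap fit [15] uses a particular ansatz for the amplitude instead.

At the cutoff of [6], Theorem 1 needs none of these. Its worst-case error is less than one tenth of the total error in each row of the table. Much of the numerical gain over the theoretical error of [2] comes from working at low $s$. The essential change is that the error is now a bound valid for every admissible amplitude.

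The sensitivity to the Regge model was studied in [8] by exchanging two parametrizations above 1.42 GeV. The Olsson sum rule for $L$ moved from $0.665\pm0.022$ to $0.635\pm0.014$. Our formula for $L$ is accurate to 0.0016 for all high-energy behaviours, at the price of using three real parts at 395 MeV. The ChPT predictions for the two lengths moved by only 0.0004 and 0.0001 in [8], but those shifts refer to two models and rely on chiral input.

Relations of the type (11) are known. They arise when the Froissart–Gribov and forward representations of the D-wave scattering lengths are compared [8, 10]. Low-energy data have also been used to bound high-energy cross sections [16]. What is added here is a combination that is positive for every $l\ge3$ in all three isospin channels, with a proof that it controls the Roy kernels down to threshold. This is why no wave with $l\ge4$ has to be measured or neglected.

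The conditions on $B_<$ concern input waves, and must be checked for the data set used. A rough estimate, which is not part of the proof, indicates that they are realistic.

- The threshold form $|f^0_2|=a^0_2\,(y/4)^2$, with $a^0_2=1.75\times10^{-3}$ [1], gives $4.1\times10^{-7}$ up to 1 GeV.
- A narrow $f_2(1270)$ adds about $2.3\times10^{-7}$.
- The $I=2$ wave is much smaller.

Even with $B=2\times10^{-6}$, both errors at 1.42 GeV stay below 0.0007.

We have not refitted the data, and we claim neither new central values nor a smaller total error than in [1, 5, 6]. Experimental errors must be added to (20) and (21). An error $\delta$ in each of the four values $\hat\lambda^I(s)$ changes $a^0_0$ by at most $1.7\,\delta$ and $a^2_0$ by at most $1.8\,\delta$. With present data these errors will be far larger than the bound, especially because $\delta^2_0$ is poorly measured near 400 MeV. The input should come from fits that were not themselves constrained by a Regge model.

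In summary, both S-wave lengths follow from six partial waves below 1.42 GeV, with a proved theoretical error below $5\times10^{-4}$ under an explicit condition on the input D-waves. No chiral constraint or high-energy model is required, and an exactly constant ratio $\delta^0_0/\delta^2_0$ of the observed size is excluded.

## Appendix A

The functions entering (13) are listed for $K=0,1,2$.

- For $F_1$ at $s=8$: $d=(4,\,21z,\,-10)$ and $h=(-2-7z,\;\frac{21}2z-9,\;5+\frac{35}2z)$.
- For $F_2$ at $s=8$: $d=(-29,\,-9z,\,0)$ and $h=(3z-\frac{29}3,\;29-\frac92z,\;-\frac{145}3-\frac{15}2z)$.
- For $F_2$ at $s=5$: $d=(176,\,0,\,0)$ and $h=176\,(\frac13,\,-1,\,\frac53)$.

With $\tau=-u$, the product $W_K(u,t-s)(u-8)$ equals $-\tau(\tau+4)(\tau+8)$ for even $K$, and $-\tau(\tau+8)(s+w-\tau)$ for $K=1$. Also $stu=sw^2(1-z^2)/4$. Integration gives Table 1.

**Table 1.** The values of $g$ and $Y$ refer to $l=4,5,4$, where $m=160/3,\;154,\;590/3$. The entries $\gamma$ and $g$ are rounded up, and $Y$ is rounded down.

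| | $K$ | $\alpha^+$ | $\alpha^-$ | $\beta^+$ | $\beta^-$ | $\gamma$ | $g$ | $Y$ |
|---|---|---|---|---|---|---|---|---|
| $F_1$ | 0 | 1492.1 | 35.0 | 98.7 | 85.3 | 5520 | 3466 | 160 |
| | 1 | 2225.9 | 40.3 | 108.3 | 168.3 | 12840 | 7276 | 235 |
| | 2 | 87.6 | 3730.2 | 213.3 | 246.7 | 4600 | 8664 | 255 |
| $F_2$ | 0 | 2406.4 | 5016.0 | 800.9 | 195.6 | 111742 | 21034 | 243 |
| | 1 | 8125.3 | 10859.7 | 218.7 | 582.7 | 31180 | 28340 | 568 |
| | 2 | 14864.0 | 11880.0 | 1091.1 | 244.4 | 24236 | 36687 | 560 |

The last sum in (18) is below 0.0046 for $F_1$ and below 0.0040 for $F_2$. Equations (17) and (19) then give Table 2.

**Table 2.** Here $\vartheta$ is rounded down, and $G_i$ and $E_i$ are rounded up.

| $s_c$ | $B$ | $\vartheta$ | $G_1$ | $G_2$ | $E_1$ | $E_2$ |
|---|---|---|---|---|---|---|
| 51 | $3\times10^{-6}$ | 0.654 | 32000 | 99300 | 0.0566 | 0.241 |
| 103 | $1\times10^{-6}$ | 0.817 | 29600 | 75100 | 0.0093 | 0.0463 |

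## Appendix B

We prove (16). Here $l\ge4$, $0<y\le8$ and $0<w\le4$. Define

$$\Pi=\frac y{x-s}\int_0^1z^{l_K}P_l(\zeta)\,dz,\qquad Q=\frac{2\,[P_l(\zeta)-P_{l_K}(\zeta)]}{1+\zeta}.$$

We use the identities

$$\frac{W_K(s,t-u)}{x-s}=\frac{sy\,P_{l_K}(\zeta)}{x-s}-s,\qquad\frac{-u}{(y+t)(x-s)}=\frac1{x-s}-\frac1{y+t}.$$

They turn (2) and (3) into

$$xyF^K_l=\sum_s\left\{se_K\Pi-s\!\int_0^1\!d_K\,dz+\!\int_{-1}^1\!\frac{h_KW_K(u,t-s)}{x-u}\,dz-s\!\int_0^1\!Q\Big(d_K+\frac{u\,h_K}{x-u}\Big)dz\right\}.$$

We have $|W_K(u,t-s)|\le ws\le4s$ and $|u|/(x-u)\le\frac12$. With $\bar Q=\max_{0\le z\le1}|Q|$, this gives

$$xy|F^K_l|\le\sum_ss\left\{|e_K|\,(|\Pi|+1+\bar Q)+\bar h_K\Big(\frac8x+\frac{\bar Q}2\Big)\right\}. \tag{B1}$$

*The pole at $x=s$.* Let $z_0=1-w/y$, and let $M$ be the maximum of $|P_l|$ on $[\min(0,z_0),1]$. Then

$$\Pi=\Big(\frac yw\Big)^{l_K+1}\frac{\Gamma(z_0)}{z_0},\qquad\Gamma(\xi)=\int_\xi^1(\zeta-\xi)^{l_K}P_l(\zeta)\,d\zeta.$$

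Orthogonality and parity give $\Gamma(0)=0$, and $|\Gamma'(\xi)|\le M(1-\xi)^{l_K}$. We use this for $y\le2w$. For $y\ge2w$ we use the direct bound $|\Pi|\le M/z_0$. Together they give

$$|\Pi|\le(1+l_K/2)\,M\,\min(2,\,y/w). \tag{B2}$$

Let $m_K$ be the smallest of the $m^K_l$ with $l\ge4$. By Table 1, $1/m_K\le3r_K/160$.

*The range $2\le y\le8$.* Here $|\zeta|\le1$, so $M=1$ and $\bar Q\le\min\big(J^2,\,2y/(y-2)\big)$. Hence $xy^2\bar Q\le2048$ for $y\ge3$, and $xy^2\bar Q\le63J^2$ for $y\le3$. Since $J^2/m^K_l$ decreases with $l$, in both cases $xy^2\bar Q/m^K_l\le2048/m_K$.

Using $xy^2\le768$ and $n^K_l\ge m^K_l/(x^2y^3)$ in (B1), we find

$$\frac{|F^K_l|}{n^K_l}\le\frac1{m_K}\sum_ss\,\big[(4352+768\,l_K)\,|e_K|+1536\,\bar h_K\big]\le\gamma_K.$$

*The range $y\le2$.* Now $\epsilon\ge2$ and $|\zeta|\le\epsilon$. Let $k_l=2^{-l}c_l$ be the leading coefficient of $P_l$, and put $V=k_l\epsilon^{l-1}$. The zeros of $P_l$ and $P_l'$ lie symmetrically in $(-1,1)$. Therefore, for $\xi\ge1$ and $|\zeta|\le\xi$,

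$$|P_l(\zeta)|\le k_l\xi^l,\qquad|P_l'(\zeta)|\le l\,k_l\xi^{l-1}.$$

Then (B2) gives $|\Pi|\le\frac32V\le\frac38\,lV$. The mean value theorem gives $\bar Q\le2lV+2$.

Keeping only the term $k=l$ in (10), we have

$$lV\le\frac{l\,2^{2-l}}{b_K}\,x^3y\,n^K_l\le36\,r_K\,xy\,n^K_l.$$

Keeping only the first term, and using $xy^2\le24$, we have $1\le0.45\,r_K\,xy\,n^K_l$. Substitution in (B1) gives

$$\frac{|F^K_l|}{n^K_l}\le r_K\sum_ss\,\big(86.85\,|e_K|+37.35\,\bar h_K\big)\le\gamma_K.$$

This completes the proof of (16).
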